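\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Regularisation by a height function]{Regularisation by a height function and the $b^k$-Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Pino and Witte showed that every $b^k$-tangent bundle can be regularised to a foliation, and used this to prove the Weinstein conjecture for overtwisted $b^k$-contact forms. We give short proofs of both theorems, based on a single function that blows up along the critical hypersurface. Its graphs form the regularisation, and a slowly varying cut-off of it reduces the search for Reeb orbits to closed, non-singular contact manifolds. The foliated Weinstein conjecture, on which the original proof rests, is not needed: the only limit we take is one of solutions of ordinary differential equations.
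\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The $b^k$-tangent bundles of Scott \cite{Sco} are Lie algebroids that model geometric structures with a pole of order $k$ along a hypersurface $Z\subset M$. The main theorem of del Pino and Witte \cite[Theorem 1.1]{PW} says that the pole can be traded for one extra dimension:

\begin{theorem}\label{thm:reg}
Let $\A\to M$ be a $b^k$-tangent bundle with hypersurface $Z$, and let $I$ be $\RR$ or $\NS^1=\RR/\ZZ$. Then $M\times I$ carries a translation-invariant foliation $\F$ of codimension one with the following properties:
\begin{itemize}
\item The projection to $M$ is covered by a Lie algebroid submersion $\Psi:\F\to\A$, which is a fibrewise isomorphism.
\item The leaves are the components of $Z\times I$, together with graphs over the components of $M\setminus Z$.
\end{itemize}
\end{theorem}

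The foliation $\F$ is the \textbf{regularisation} of $\A$, and the components of $Z\times I$ are its \textbf{central leaves}. For $k=1$ we allow $Z$ to be non-coorientable. Contact and symplectic structures on $\A$ lift to $\F$ (Corollary \ref{cor:lift}).

\subsection{Reeb orbits}

The principal application in \cite[Subsection 6.1]{PW} is the following form of the Weinstein conjecture:

\begin{theorem}\label{thm:wein}
Let $(M^{2n+1},Z,\alpha)$ be a closed $b^k$-contact manifold. Suppose that $M\setminus Z$ or $Z\times\NS^1$ contains an overtwisted disk. Then at least one of the following holds:
\begin{itemize}
\item There is a closed Reeb orbit in $M\setminus Z$ that is contractible in $M\setminus Z$.
\item There is a closed Reeb orbit in $Z\times\RR$, and hence in $Z\times\NS^1$, that projects to a non-constant closed Reeb orbit of $\alpha$ in $Z$.
\end{itemize}
\end{theorem}

Closedness of $M$ is implicit in the statement in \cite{PW}, whose proof uses it. It cannot be dropped \cite[Section 3]{PP}. We also recover the result of Miranda and Oms \cite{MO} for forms that are invariant near $Z$, as stated in \cite{PW} (Corollary \ref{cor:inv}).

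\subsection{What is simplified}

For $Z=\emptyset$, Theorem \ref{thm:wein} is the classical theorem of Hofer \cite{Hof} and Albers--Hofer \cite{AH}. The difficulty in general is that $M\setminus Z$ is not compact, so holomorphic disks can escape towards $Z$. Earlier proofs respond by extending the theory of holomorphic curves. Miranda and Oms do so for invariant ends. Del Pino and Witte invoke the foliated Weinstein conjecture of del Pino and Presas \cite{PP}, which redevelops Hofer's analysis, including bubbling and removal of singularities, for contact foliations. They also draw contractibility statements from that analysis, in order to exclude orbits with constant projection.

We show that no such extension is necessary. Let $h$ be a primitive of $dz/z^k$ on $M\setminus Z$, where $z$ defines $Z$. We place a large sublevel set of $|h|$ in a closed contact manifold, and we rescale the contact form by a function of $h$ so that the Reeb flow is very slow outside that set. The classical theorem gives an orbit of bounded period, which must then lie in $M\setminus Z$. As the set grows, a subsequence of these orbits converges in the regularisation.

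Our external inputs are the classical theorem, with the period estimate contained in its published proof, and the $h$-principle of Borman, Eliashberg and Murphy \cite{BEM}. Both are stated in Subsection \ref{ssec:recap}. Neither involves foliations or singular forms.

The same function $h$ proves Theorem \ref{thm:reg}: the regularisation is spanned by the vector fields $X+X(h)\partial_s$. Here the gain is more modest, since the foliation is the one found in \cite{PW}. One formula yields $\F$, its integrability and the morphism $\Psi$ together. It replaces three separate constructions, for hypersurfaces with a global defining function, coorientable ones, and non-coorientable ones.

\subsection{Related work}

Regularisation originates in the work of Osorno-Torres on $b$-symplectic structures \cite{OT}. The action of a Lie algebroid on $M\times\RR$ defined by a closed one-form is well known; see Iglesias and Marrero \cite{IM}. Slowing down a flow to remove its short orbits is familiar from the Hofer--Zehnder capacity \cite{HZ}, and the estimate behind it is due to Yorke \cite{Yor}.

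The closest result to our argument is in a recent preprint of del Pino and Nakamura \cite[Subsection 1.4]{PN}. They bound periods by the size of an overtwisted disk, and deduce that a contact manifold with boundary has a short orbit once the form is made large enough away from the disk. That statement could replace the first step in the proof of Proposition \ref{prop:orbit}, and we claim no priority for that step. We prove it directly from older results. Our contribution is to combine it with a slowly varying cut-off, so that the rescaling disappears in the limit.

\subsection{Organisation of the paper}

Height functions and the proof of Theorem \ref{thm:reg} occupy Section \ref{sec:reg}. Section \ref{sec:closed} collects what we need about closed contact manifolds, and Theorem \ref{thm:wein} is proven in Section \ref{sec:wein}. Appendix \ref{sec:period} explains how the classical period estimate is read off from the literature.

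\section{Regularisation}\label{sec:reg}

In this section we introduce height functions and use them to regularise. The manifold $M$ need not be compact here.

\subsection{Recap: $b^k$-Geometry}

Let $Z\subset M$ be a properly embedded hypersurface, and let $z$ be a defining function on a neighbourhood of $Z$. The \textbf{$b^k$-tangent bundle} $\A$ is the Lie algebroid whose sections are the vector fields $X$ on $M$ such that $X(z)$ is divisible by $z^k$ near $Z$. It depends only on the $(k-1)$-jet of $z$ along $Z$. It agrees with $TM$ over $M\setminus Z$, and in coordinates $(z,x_2,\dots,x_d)$ it has the frame
\begin{equation}\label{eq:frame}
z^k\partial_z,\ \partial_{x_2},\ \dots,\ \partial_{x_d}.
\end{equation}
If $k=1$ and $Z$ is not coorientable, we let $z$ be the signed fibre length in a tubular neighbourhood. It is defined up to sign, which affects neither $\A$ nor $dz/z$.

Forms on $\A$ are differentiated using the Koszul formula. If $\dim M=2n+1$, a \textbf{$b^k$-contact form} is an element $\alpha\in\Omega^1(\A)$ with $\alpha\wedge(d\alpha)^n$ nowhere zero. Its \textbf{Reeb field} $R\in\Gamma(\A)$ is given by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. As a vector field, $R$ is tangent to $Z$ and may have zeroes there.

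\subsection{Height functions}

\begin{definition}
A \textbf{height function} is a smooth function $h:M\setminus Z\to\RR$ such that $dh=dz/z^k$ near $Z$.
\end{definition}

To construct one, take $\log|z|$ if $k=1$, or $z^{1-k}/(1-k)$ if $k>1$, and cut it off away from $Z$. Every height function has the following two properties:
\begin{itemize}
\item The form $dh$ extends to a smooth form $\theta\in\Omega^1(\A)$, since its values on the frame \eqref{eq:frame} are $1,0,\dots,0$.
\item If $M$ is compact, so are the sets $\{|h|\le c\}\subset M\setminus Z$, since $|h|\to\infty$ at $Z$.
\end{itemize}
We fix a height function for the rest of the paper.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Write $\pi:M\times I\to M$ for the projection and $s$ for the coordinate on $I$. For $X\in\Gamma(\A)$ set
\[ \wh X:=X+\theta(X)\,\partial_s. \]
This defines a translation-invariant bundle map $\pi^*\A\to T(M\times I)$. It is injective over $M\setminus Z$ because $d\pi(\wh X)=X$. It is injective near $Z$ because it sends \eqref{eq:frame} to
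\begin{equation}\label{eq:lifted}
z^k\partial_z+\partial_s,\ \partial_{x_2},\ \dots,\ \partial_{x_d}.
\end{equation}
Let $\F$ be its image and let $\Psi:\F\to\A$ be its fibrewise inverse. Over $M\setminus Z$ we have
\[ [\wh X,\wh Y]=[X,Y]+\bigl(X(Yh)-Y(Xh)\bigr)\partial_s=\wh{[X,Y]}, \]
and the outer terms agree everywhere by continuity. Hence $\F$ is involutive and $\Psi$ commutes with anchors and brackets. Over $Z$, the fields \eqref{eq:lifted} span $T(Z\times I)$. Elsewhere $\F=\ker(ds-dh)$, whose leaves are the graphs $s=h+\mathrm{const}$.
\end{proof}

\begin{remark}
The regularisations in \cite[Subsection 4.1]{PW} are the kernels of $df+f^kds$ and of $\chi(z)dz+z^kds$. After the reflection $s\mapsto-s$, they are the cases $dh=df/f^k$ and $dh=\chi(z)dz/z^k$ of this construction.
\end{remark}

\subsection{Lifting structures}

\begin{corollary}\label{cor:lift}
Contact and symplectic structures on $\A$ pull back under $\Psi$ to leafwise contact and symplectic structures on $\F$. If $\alpha$ is a $b^k$-contact form, the leafwise Reeb field of $\Psi^*\alpha$ is $\wh R$. In particular, $\wh R$ has no zeroes.
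\end{corollary}

\begin{proof}
The Koszul formula, evaluated on the fields $\wh X$, shows that $\Psi^*$ commutes with $d$. The claims follow because $\Psi$ is a fibrewise isomorphism. For a non-coorientable contact structure, apply this to local defining forms.
\end{proof}

\section{Closed contact manifolds}\label{sec:closed}

All contact forms in this section are non-singular. We state the results quoted from the literature, and then prove two short lemmas. Throughout, a closed orbit comes with a period $T>0$, which need not be minimal.

\subsection{Recap: Overtwistedness}\label{ssec:recap}

Let $(Y^{2n+1},\lambda)$ be a contact manifold. Following \cite{NR}, a \textbf{Legendrian open book with boundary} consists of:
\begin{itemize}
\item a compact submanifold $N^{n+1}\subset Y$ with non-empty boundary $\NS^1\times L$,
\item a non-empty closed submanifold $B\subset N\setminus\partial N$ of codimension two, with trivial normal bundle,
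\item a submersion $\vartheta:N\setminus B\to\RR/2\pi\ZZ$ that is the normal angle near $B$ and the angle of the first factor on $\partial N$.
\end{itemize}
One requires that $\lambda|_{TN}=f\,d\vartheta$, where $f:N\to[0,\infty)$ is continuous and vanishes exactly on $B\cup\partial N$. The flat overtwisted disk in dimension three is an example. We put
\[ C(N,\lambda):=2\pi\max_N f. \]
All that matters below is that $N$ is compact and that $C(N,\lambda)$ only depends on $\lambda$ along $N$.

\begin{theorem}[\cite{Hof,AH,NR}]\label{thm:hofer}
A closed contact manifold $(Y,\lambda)$ containing a Legendrian open book with boundary $N$ has a contractible closed Reeb orbit of period at most $C(N,\lambda)$.
\end{theorem}

This is \cite[Theorem 1(ii)]{NR}, together with the energy estimate displayed in its proof; see Appendix \ref{sec:period}.

A (cooriented) \textbf{almost contact structure} on $Y$ is given by a one-form $\eta$ and a two-form $\omega$ with $\eta\wedge\omega^n$ nowhere zero. A contact form $\lambda$ gives the genuine example $(\lambda,d\lambda)$.

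\begin{theorem}[\cite{BEM}]\label{thm:bem}
The following hold in every dimension $2n+1\geq3$:
\begin{enumerate}
\item An almost contact structure that is genuine near a closed set is homotopic, relative to that set, to a contact structure.
\item Every overtwisted contact manifold contains a Legendrian open book with boundary.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.1]{BEM}. For part (2), \cite[Corollary 1.4]{BEM} and the discussion following it provide a plastikstufe in the sense of \cite{Nie}, which can be deformed into such an open book \cite[Remark 2]{NR}.

\subsection{Closing up}

The following doubling argument is a routine application of the $h$-principle.

\begin{lemma}\label{lem:close}
Let $K$ be a compact subset of a contact manifold $(W,\alpha)$. Then some open neighbourhood $O$ of $K$ is also an open subset of a closed contact manifold $(Y,\lambda)$, in such a way that $\lambda|_O=\alpha|_O$ and the inclusion $O\to W$ extends to a continuous map $Y\to W$.
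\end{lemma}

\begin{proof}
Choose a proper smooth function $g:W\to[0,\infty)$ that vanishes near $K$ and has $1$ as a regular value. Then
\[ Y:=\{(x,t)\in W\times\RR \mid g(x)+(t+1)^2=1\} \]
is a closed hypersurface, and it contains a neighbourhood of $K$ in $W=W\times\{0\}$. Let $\nu$ be an outward transverse vector field along $Y$, equal to $\partial_t$ near $K$. Consider the symplectic form $\omega=d(e^t\alpha)$. The form
\[ \iota_\nu\omega\wedge\omega^n=\tfrac1{n+1}\,\iota_\nu\omega^{n+1} \]
restricts to a volume form on $Y$. Thus $(\iota_\nu\omega,\omega)$ restricts to an almost contact structure, which equals $(\alpha,d\alpha)$ near $K$.

Theorem \ref{thm:bem}(1) deforms it to a contact structure, relative to a compact neighbourhood of $K$. The coorientation is carried along by the homotopy, so a partition of unity gives a contact form $\lambda$ equal to $\alpha$ near $K$. The map $Y\to W$ is the projection.
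\end{proof}

\subsection{Slow flows have no short orbits}

Let $P$ be a compact manifold, possibly with boundary, and fix an embedding $P\subset\RR^m$. A vector field $X$ is then a map $P\to\RR^m$. We write $\|dX\|$ for the maximum of the operator norm of its differential.

\begin{lemma}[cf.\ \cite{Yor}]\label{lem:yorke}
If $X$ has a non-constant closed orbit $\gamma$ of period $T$, then $T\|dX\|\ge1$.
\end{lemma}

\begin{proof}
The velocity $\dot\gamma$ has mean zero, and $\ddot\gamma=dX(\dot\gamma)$. Therefore
\[ 0<\max|\dot\gamma|\le T\max|\ddot\gamma|\le T\,\|dX\|\max|\dot\gamma|. \qedhere \]
\end{proof}

\section{The Weinstein conjecture for $b^k$-contact forms}\label{sec:wein}

In this section $(M,Z,\alpha)$ is a closed $b^k$-contact manifold. We first find a closed orbit of $\wh R$ in $M\times\RR$, and then project it to $M$.

\subsection{Rescaling by the height}

The form $\theta(R)\alpha-\theta$ vanishes on $R$, and $d\alpha$ is non-degenerate on $\ker\alpha\subset\A$. Hence there is a unique $V\in\Gamma(\A)$ with
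\[ \alpha(V)=0,\qquad \iota_Vd\alpha=\theta(R)\alpha-\theta. \]
Evaluating the second equation on $V$ gives $\theta(V)=0$. Note that $V$, like $R$, is smooth on the whole of $M$.

\begin{lemma}\label{lem:rescale}
Let $\varphi:\RR\to(0,\infty)$ be smooth. On $M\setminus Z$, the Reeb field of $\alpha/\varphi(h)$ is
\[ X=\varphi(h)R+\varphi'(h)V, \]
and it satisfies $X(h)=\varphi(h)\theta(R)$.
\end{lemma}

\begin{proof}
Abbreviate $\varphi=\varphi(h)$ and $\varphi'=\varphi'(h)$. Then $\alpha(X)=\varphi$ and $\theta(X)=\varphi\,\theta(R)$, so
\[ \iota_Xd(\alpha/\varphi)=\frac{\varphi'}{\varphi}\bigl(\theta(R)\alpha-\theta\bigr)-\frac{\varphi'}{\varphi^2}\bigl(\theta(X)\alpha-\alpha(X)\theta\bigr)=0. \qedhere \]
\end{proof}

\subsection{A closed orbit in the regularisation}

\begin{proposition}\label{prop:orbit}
Let $N\subset M\setminus Z$ be a Legendrian open book with boundary. Then $\wh R$ has a closed orbit $(\gamma,\sigma)$ in $M\times\RR$ of period at most $C:=C(N,\alpha)$. Moreover, $\gamma$ is a uniform limit of loops that lie in $M\setminus Z$ and are contractible there.
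\end{proposition}

\begin{proof}
Put $b:=1+\max_M|\theta(R)|$. Fix a smooth function $\chi:\RR\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. We consider integers $i>bC$ that are so large that $\chi(h/i)=1$ near $N$.

\smallskip
\emph{Step 1: Orbits of rescaled forms.} Apply Lemma \ref{lem:close} to the compact set $K_i:=\{|h|\le2i\}$ in $M\setminus Z$. This gives a closed contact manifold $(Y_i,\lambda_i)$, with Reeb field $R_i$. By Lemma \ref{lem:yorke}, there is $\delta_i\in(0,1)$ such that $\delta_iR_i$ has no closed orbit of period at most $C$. Set
\[ \varphi_i(s):=\delta_i+(1-\delta_i)\,\chi(s/i). \]
However small the $\delta_i$ are, we have
\begin{equation}\label{eq:slow}
0<\varphi_i\le1,\qquad \varphi_i'\to0 \ \text{ and }\ \varphi_i''\to0 \ \text{ uniformly on }\RR.
\end{equation}

Let $H_i:Y_i\to(0,1]$ be the smooth function equal to $\varphi_i(h)$ on $K_i$ and to $\delta_i$ elsewhere. The contact form $\lambda_i/H_i$ equals $\alpha$ near $N$. By Theorem \ref{thm:hofer}, it has a closed Reeb orbit $\gamma_i$ of period $T_i\le C$ that is contractible in $Y_i$.

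Outside $\{|h|\le i\}$ the Reeb field of $\lambda_i/H_i$ is $\delta_iR_i$. By the choice of $\delta_i$, the orbit $\gamma_i$ must meet $\{|h|\le i\}$, say at time $0$. As long as it stays in $K_i$, Lemma \ref{lem:rescale} gives
\begin{equation}\label{eq:speed}
|(h\circ\gamma_i)'|\le b.
\end{equation}
Since $bC<i$, it cannot reach $\{|h|=2i\}$ within one period. Hence $\gamma_i$ lies in $K_i\subset M\setminus Z$. The map $Y_i\to M\setminus Z$ of Lemma \ref{lem:close} shows that it is contractible in $M\setminus Z$.

\smallskip
\emph{Step 2: The limit.} Let $c_i:=h(\gamma_i(0))$, and lift $\gamma_i$ to the loop
\[ y_i:\RR/\ZZ\to M\times\RR,\qquad y_i(t):=\bigl(\gamma_i(T_it),\ h(\gamma_i(T_it))-c_i\bigr). \]
By \eqref{eq:speed}, all these loops lie in the compact manifold $P:=M\times[-bC,bC]$. By Lemma \ref{lem:rescale}, $y_i$ is a non-constant orbit, of period $1$, of the vector field
\[ X_i:=T_i\,\varphi_i(s+c_i)\,\wh R+T_i\,\varphi_i'(s+c_i)\,\wh V. \]
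Pass to a subsequence along which $T_i\varphi_i(c_i)$ converges to some $\tau\in[0,C]$. Then \eqref{eq:slow} shows that $X_i\to\tau\wh R$ in $C^1(P)$. Lemma \ref{lem:yorke} gives $\|dX_i\|\ge1$ for all $i$, so $\tau>0$.

By the Arzel\`a--Ascoli theorem, a further subsequence of the $y_i$ converges uniformly to a loop $y$. Passing to the limit in $y_i(t)=y_i(0)+\int_0^tX_i(y_i)$, written in an embedding $P\subset\RR^m$, gives $\dot y=\tau\wh R(y)$. Thus $t\mapsto y(t/\tau)$ is the required orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wein}]
If $M\setminus Z$ is overtwisted, Theorem \ref{thm:bem}(2) and Proposition \ref{prop:orbit} give a closed orbit $(\gamma,\sigma)$ of $\wh R$ in $M\times\RR$. If instead the closed contact manifold $Z\times\NS^1$ is overtwisted, Theorems \ref{thm:bem}(2) and \ref{thm:hofer} give a contractible closed orbit in it. This lifts to a closed orbit $(\gamma,\sigma)$ of $\wh R$ in $Z\times\RR$.

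In both cases $\gamma$ is a closed orbit of $R$, and $\dot\sigma=\theta(R)\circ\gamma$. If $\gamma$ were constant, then $\dot\sigma$ would be constant, and hence zero because $\sigma$ is periodic. This is impossible, since $\wh R$ has no zeroes.

As $R$ is tangent to $Z$, the orbit $\gamma$ lies either in $Z$ or in $M\setminus Z$. If it lies in $Z$, the second alternative holds. Otherwise it was produced by Proposition \ref{prop:orbit}. It is then a loop in the open set $M\setminus Z$ that is uniformly approximated by loops contractible there, so the first alternative holds.
\end{proof}

\subsection{Invariant forms}

The form $\alpha$ is \textbf{$\RR^+$-invariant} if it equals $u\,dz/z^k+\beta$ on a tubular neighbourhood of $Z$ with fibre coordinate $z$, where $u\in C^\infty(Z)$ and $\beta\in\Omega^1(Z)$.

\begin{corollary}\label{cor:inv}
If $\alpha$ is $\RR^+$-invariant and $M\setminus Z$ is overtwisted, then the first alternative of Theorem \ref{thm:wein} holds.
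\end{corollary}

\begin{proof}
Build $h$ from the given coordinate $z$, and keep the notation of Proposition \ref{prop:orbit}. We may assume that $\gamma$ lies in a component $Z_0$ of $Z$. Suppose first that $Z_0$ is two-sided. After passing to a subsequence, the $\gamma_i$ lie in a thin open collar $E$ on one side of $Z_0$. Using $s=h$ as a coordinate, we identify $(E,\alpha)$ with $(Z_0\times J,\,u\,ds+\beta)$, where $J$ is a half-line. This is an open subset of the central leaf $(Z_0\times\RR,\Psi^*\alpha)$.

The numbers $c_i$ tend to the infinite end of $J$. For large $i$, the translate $(\gamma,\sigma+c_i)$ is therefore a closed Reeb orbit of $\alpha$ in $E$. With both loops parametrised by $\RR/\ZZ$, its distance to $\gamma_i$ in a product metric tends to zero. So it is eventually homotopic to $\gamma_i$ in $E$, and hence contractible in $M\setminus Z$.

If $Z_0$ is one-sided, the same argument applies with $Z_0$ replaced by its coorientation double cover. The loop $\gamma$ lifts to this cover, being a uniform limit of loops that do.
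\end{proof}

\appendix

\section{Recap: The period in Hofer's theorem}\label{sec:period}

The theorems in \cite{AH,NR} are stated without reference to the period. We indicate here where the bound in Theorem \ref{thm:hofer} is found. It is not new: see also the discussion in \cite[Subsection 1.4]{PN}.

Let $(Y,\lambda)$ be closed, and let $N$, $f$ and $\vartheta$ be as in Subsection \ref{ssec:recap}. The proof of \cite[Theorem 1]{NR} studies holomorphic disks $u$ in the symplectisation $\RR\times Y$ whose boundary lies on $\{0\}\times N$ and crosses each fibre of $\vartheta$ once. For these disks $u^*d\lambda\ge0$. That proof establishes two facts:
\begin{itemize}
\item The Hofer energy of each disk is
\[ \int u^*d\lambda=\int_{\partial u}f\,d\vartheta\le2\pi\max_Nf=C(N,\lambda). \]
This estimate is displayed in part (i) of the proof and used again in part (ii).
\item Some sequence of disks bubbles off a non-constant finite energy plane $v:\mathbb{C}\to\RR\times Y$. Indeed, part (ii) reaches a contradiction from the absence of contractible orbits, and it uses this assumption only to exclude such bubbling.
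\end{itemize}

The plane $v$ is a $C^\infty_{\mathrm{loc}}$-limit of reparametrised pieces of the disks, translated in the $\RR$-direction. These operations preserve the integral of $d\lambda$. Hence
\[ \int_{|w|=r}v^*\lambda=\int_{|w|\le r}v^*d\lambda\le C(N,\lambda)\qquad\text{for every }r>0. \]
By Hofer's theorem on finite energy planes \cite{Hof}, which is how \cite{NR} obtains its orbit, there are radii $r\to\infty$ along which the loops $v|_{\{|w|=r\}}$, projected to $Y$, converge smoothly to a closed Reeb orbit. This orbit is contractible because the loops bound disks. Its period is the limit of the integrals above, so it is at most $C(N,\lambda)$.

\end{document}
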